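# The optimal sample size in sequential multiple testing, up to o(1)

Claude

*Autonomous unpublished manuscript*

**Abstract.** Song and Fellouris determined the optimal expected sample size under generalized error control up to a factor $1+o(1)$. Liu and Song added a square-root term, with an unbounded remainder when there are ties. We determine the optimum up to an additive $o(1)$, for both generalized error metrics and with arbitrary ties. We show that in general no single procedure attains it under all signal configurations, and we describe exactly which vectors of excess sample sizes are attainable.

## 1. The problem, previous results, and what is new

We observe $J$ independent streams. In stream $j$ the observations are i.i.d. from one of two mutually absolutely continuous laws, null or signal. Let $\lambda^j(n)$ be the log-likelihood ratio (LLR) of signal to null after $n$ observations. Let $P_A$ be the law when $A\subset[J]$ is the set of signals. A procedure is an almost surely finite stopping time $T$ with an $\mathcal F_T$-measurable decision $D\subset[J]$.

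Under $A$, a decision $B$ makes an error of *type 0* if $|B\triangle A|\ge k$, of *type 1* if $|B\setminus A|\ge k_1$, and of *type 2* if $|A\setminus B|\ge k_2$. We study the two problems of [1].

- **Problem M** (misclassification) controls type 0 at level $\alpha_0=\alpha$, with $1\le k<J$.
- **Problem F** (familywise errors) controls types 1 and 2 at levels $\alpha_1=\alpha$ and $\alpha_2=\beta$, with $k_1,k_2\ge1$ and $k_1+k_2\le J$.

A procedure is *valid* if each controlled type $i$ has probability at most $\alpha_i$ under every $P_A$. Let $N_A$ be the infimum of $E_AT$ over valid procedures. Limits are taken as all levels tend to 0.

**Previous results.** Song and Fellouris [1] proved that their Sum-Intersection rule (Problem M) and Leap rule (Problem F) satisfy $E_AT\sim N_A$ for every $A$. They found the leading term and asked for a more precise theory.

The best subsequent result I know is that of Liu and Song [2]. Under finite second moments, they prove $E_AT=N_A+O(1)$ for several first-order optimal rules, including the Sum-Intersection rule. Under suitable further conditions they obtain, for several error metrics, expansions of the form
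$$N_A=a_AL+a_A'\sqrt L+O(L^{1/4+\epsilon}),\qquad L=\log(1/\alpha).$$
Their remainder is $O(1)$ when $a_A'=0$.

Three related works concern other formulations. Lorden [3] proved $o(1)$-optimality of combinations of one-sided SPRTs for finitely many distributions, under error constraints matched to those tests. Dragalin, Tartakovsky and Veeravalli [4] expanded the expected sample sizes of particular multihypothesis tests. Fellouris and Tartakovsky [5] tested a simple null against finitely many alternatives, with remainders $o(1)$ without ties and $O(1)$ with ties.

**What is new.**

1. Theorem 1 gives $N_A$ up to $o(1)$ in both problems, including the constant term.
2. Theorem 2 gives the exact region of attainable excesses $(E_AT-N_A)_A$, with rules attaining it. In particular, the simultaneous $O(1)$ optimality of [2] cannot in general be improved to $o(1)$ by any procedure.
3. Theorem 3 assumes only finite Kullback–Leibler numbers. It shows that the Leap rule has bounded excess if and only if $\alpha|\log\beta|+\beta|\log\alpha|$ is bounded.

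As in [2], hypotheses are simple, streams are i.i.d., and $J$ is fixed. I do not sharpen the non-i.i.d. or composite extensions in [1].

## 2. Results

### Random walks

Fix $A$, which we often omit from the notation. Put $S_j=\lambda^j$ for $j\in A$ and $S_j=-\lambda^j$ otherwise. Under $P_A$ these are independent random walks. Let $\mu_j,\sigma_j^2,\kappa_j$ be the mean, variance and third central moment of $S_j(1)$. For nonempty $\Gamma\subset[J]$, let $S_\Gamma,\mu_\Gamma,\sigma_\Gamma^2$ be the sums over $j\in\Gamma$. Then
$$dP_{A\triangle\Gamma}/dP_A=e^{-S_\Gamma(n)}\quad\text{on }\mathcal F_n. \tag{1}$$

We use three increasingly strong hypotheses, each imposed for all $A,j,\Gamma$.

- **(H1)** $0<\mu_j<\infty$.
- **(H2)** (H1) holds, $\sigma_j<\infty$, and $S_\Gamma(1)$ is not carried by a set $h\mathbb Z$.
- **(H3)** (H1) holds, $E_A|S_j(1)|^3<\infty$, and $S_j(1)$ is not carried by a set $u+h\mathbb Z$.

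Since $E_Ae^{-S_j(1)}=1$, (H1) implies that $S_j(1)$ is not constant.

Let $\tau_\Gamma(y)=\inf\{n\ge0:S_\Gamma(n)\ge y\}$. Under (H2), renewal theory [6, Ch. VIII] shows that the overshoot $\chi_\Gamma(y)=S_\Gamma(\tau_\Gamma(y))-y$ converges in law as $y\to\infty$, and that
$$E_A\tau_\Gamma(y)=\frac{y+\rho_\Gamma}{\mu_\Gamma}+o(1),\qquad E_Ae^{-\chi_\Gamma(y)}\to\zeta_\Gamma, \tag{2}$$
where
$$\rho_\Gamma=\frac{E_AS_\Gamma(1)^2}{2\mu_\Gamma}-\sum_{n\ge1}\frac{E_AS_\Gamma(n)^-}{n},\qquad \zeta_\Gamma=\frac1{\mu_\Gamma}\exp\Big(-\sum_{n\ge1}\frac{E_Ae^{-S_\Gamma(n)^+}}{n}\Big).$$

### Threats

Call $B$ *acceptable* for $A$ if it makes no controlled error under $A$. For acceptable $B$ define
$$\begin{aligned}
\mathcal G_0(A,B)&=\{\Gamma\subset(A\triangle B)^c:\ |\Gamma|=k-|A\triangle B|\},\\
\mathcal G_1(A,B)&=\{\Gamma\subset A\cap B:\ |\Gamma|=k_1-|B\setminus A|\},\\
\mathcal G_2(A,B)&=\{\Gamma\subset(A\cup B)^c:\ |\Gamma|=k_2-|A\setminus B|\}.
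\end{aligned}$$
Counting mistakes gives the following property.

> **(P)** If $\Gamma\in\mathcal G_i(A,B)$, then $B$ makes a type-$i$ error under $A\triangle\Gamma$. If $B$ makes a type-$i$ error under $A'$, then $A\triangle A'$ contains a member of $\mathcal G_i(A,B)$.

Let $\mathcal G(A,B)$ be the union over the controlled types, and call its members the *threats* to $B$. It is nonempty, because $k<J$ or $k_1+k_2\le J$. Let $\mathcal G_i(A)$ and $\mathcal G(A)$ be the unions over acceptable $B$.

Given $A$, each threat $\Gamma$ has a unique type $i$, and we put $L_\Gamma=\log(1/\alpha_i)$. For vectors $x$ indexed by $\mathcal G(A)$, define
$$\Phi(x)=\min_{B\text{ acceptable}}\ \max_{\Gamma\in\mathcal G(A,B)}x_\Gamma,\qquad V(x)=\Phi\big((\tau_\Gamma(x_\Gamma))_\Gamma\big).$$
The map $\Phi$ is monotone and 1-Lipschitz in the sup norm. It commutes with any increasing map applied to all coordinates. Put
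$$t_\Gamma=L_\Gamma/\mu_\Gamma,\qquad s=\Phi(t),\qquad \varepsilon=(\max_i\alpha_i)\log(1/\min_i\alpha_i).$$
In Problem M we always have $\varepsilon\to0$. In Problem F, $\varepsilon=\alpha|\log\beta|+\beta|\log\alpha|+o(1)$.

### Gaussian model

Let $Z_1,\dots,Z_J$ be independent standard normal variables, and put
$$U_\Gamma=\frac1{\mu_\Gamma}\sum_{j\in\Gamma}\sigma_jZ_j,\quad v_\Gamma=EU_\Gamma^2,\quad H_\Gamma=\frac1{\mu_\Gamma}\sum_{j\in\Gamma}\frac{\kappa_j(Z_j^2-1)}{6\sigma_j^2},\quad \tilde\tau_\Gamma=t_\Gamma+\sqrt{t_\Gamma}\,U_\Gamma.$$
The $\tilde\tau_\Gamma$ are almost surely distinct. Hence there is a unique threat $\Gamma^*$ with $\tilde\tau_{\Gamma^*}=\Phi(\tilde\tau)$. Let $p_\Gamma=P(\Gamma^*=\Gamma)$. A subscript $*$ means evaluation at $\Gamma^*$, and $0\log0=0$.

### The rule $\delta(c)$

Given offsets $c=(c_{A,\Gamma})$, put $x_{A,\Gamma}=L_{A,\Gamma}+c_{A,\Gamma}$. Let $\hat A_n=\{j:\lambda^j(n)>0\}$. Stop at the first $n\ge1$ at which some $B$ acceptable for $\hat A_n$ satisfies
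$$\sum_{j\in\Gamma}|\lambda^j(n)|\ge x_{\hat A_n,\Gamma}\qquad\text{for all }\Gamma\in\mathcal G(\hat A_n,B), \tag{3}$$
and decide any such $B$.

### Theorems

**Theorem 1.** Fix $A$, in either problem.

(a) If (H2) holds and $\varepsilon\to0$, then
$$N_A=E_AV(L)+\sum_\Gamma\frac{p_\Gamma}{\mu_\Gamma}\log(p_\Gamma\zeta_\Gamma)+o(1).$$
This value is attained up to $o(1)$ by valid rules $\delta(c)$.

(b) If (H3) holds and $\varepsilon\to0$, then
$$\boxed{\,N_A=E\Big[\tilde\tau_*+\frac{U_*^2-v_*}{2}-H_*+\frac{\rho_*+\log(p_*\zeta_*)}{\mu_*}\Big]+o(1).\,}$$

(c) Under (H1) and finite third moments, with lattice laws allowed, $N_A=E\tilde\tau_*+O(1+\varepsilon)$.

To describe simultaneous performance, let $\mathcal W$ be the set of nonnegative arrays $(w_{A,\Gamma})$, $\Gamma\in\mathcal G(A)$, such that
$$\sum_{A:\ A\triangle A'\in\mathcal G_i(A)}w_{A,A\triangle A'}\le1\qquad\text{for every $A'$ and controlled type $i$}. \tag{4}$$
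Such an array divides the error allowed under $A'$ among the other configurations.

**Theorem 2.** Assume (H2). Take a sequence of levels with $\varepsilon\to0$ and $p_{A,\Gamma}\to\bar p_{A,\Gamma}$ for all $A,\Gamma$. Put
$$r_A(w)=\sum_{\Gamma:\ \bar p_{A,\Gamma}>0}\frac{\bar p_{A,\Gamma}}{\mu_{A,\Gamma}}\log\frac1{w_{A,\Gamma}}.$$
For a real vector $(u_A)$ the following are equivalent.

(i) Some valid procedures satisfy $\limsup(E_AT-N_A)\le u_A$ for all $A$.

(ii) Some $w\in\mathcal W$ satisfies $r_A(w)\le u_A$ for all $A$.

In (i) one can use $\delta(c)$, with $c=\log(\bar p\zeta/w)+o(1)$ in the coordinates where $\bar p>0$ and any fixed values elsewhere.

**Theorem 3.** Assume (H1). Let $T$ be the Sum-Intersection rule or the Leap rule, with the thresholds of [1]. There is a constant $C$ such that, for all small levels,
$$\varepsilon/C-C\ \le\ \max_A\,(E_AT-N_A)\ \le\ C(1+\varepsilon).$$

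The proof also shows that the formula in Theorem 1(a) fails for some $A$ when $\varepsilon\to\infty$.

For Problem M, write $L=\log(1/\alpha)$. Let $I_A$ be the sum of the $k$ smallest $\mu_j$, and let $\mathcal M(A)$ be the family of $k$-sets with $\mu_\Gamma=I_A$. Put $W_\Gamma=\sum_{j\in\Gamma}\sigma_jZ_j$.

**Corollary 4 (Problem M).** Assume (H2).

(a) Under (H3), with $*$ now denoting the maximizer of $W_\Gamma$ over $\mathcal M(A)$ and $\bar p$ its law,
$$N_A=\frac L{I_A}+\frac{EW_*}{I_A^{3/2}}\sqrt L+E\Big[\frac{W_*^2-\sigma_*^2}{2I_A^2}-H_*+\frac{\rho_*+\log(\bar p_*\zeta_*)}{I_A}\Big]+o(1).$$

(b) One family of valid procedures attains $N_A+o(1)$ for all $A$ if and only if $(A,\Gamma)\mapsto A\triangle\Gamma$ is injective on the pairs with $\Gamma\in\mathcal M(A)$. If the two Kullback–Leibler numbers of each stream coincide, this means that the $k$th and $(k+1)$th smallest $\mu_j$ differ.

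(c) If $\mu_j=I$ and $\sigma_j=\sigma$ for all $j$ and $A$, then
$$\inf_{\text{valid}}\ \max_A\,(E_AT-N_A)\to\frac{\log\binom Jk}{kI}.$$

**Example.** Let every stream test the same pair of normal means with known variance, so that $\mu_j=I$, $\sigma_j^2=2I$ and $\kappa_j=0$. Let $M$ be the sum of the $k$ largest $Z_j$, and let $\rho,\zeta$ be the constants of a $k$-set. In Problem M,
$$N_A=\frac L{kI}+\frac{\sqrt{2L}\,EM}{k^{3/2}I}+\frac{EM^2-k}{k^2I}+\frac{\rho+\log\zeta-\log\binom Jk}{kI}+o(1).$$
In Problem F with $A=\emptyset$ and $\varepsilon\to0$, the same formula holds with $k=k_2$ and $L=\log(1/\beta)$. There $M$ is the sum of the $Z_j$ with decreasing ranks $k_1,\dots,k_1+k_2-1$.

## 3. Three estimates under (H1)

Unsubscripted $P$ and $E$ refer to $P_A$. Constants $C$ do not depend on the levels. Let $\xi$ be a standard exponential variable independent of the data. Adding a scalar to a vector means adding it to each coordinate. Note that $s\to\infty$ and $s\sum_i\alpha_i\le C\varepsilon$.

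By Jensen's inequality, $\theta=\max_jEe^{-S_j(1)/2}<1$. Hence
$$P(\tau_\Gamma(y)>n)\le P(S_\Gamma(n)\le y)\le e^{y/2}\theta^n. \tag{5}$$

Given $x$, write $\tau_\Gamma=\tau_\Gamma(x_\Gamma)$ and $V=V(x)$. Let $R-1$ be the largest $n\ge0$ such that some $S_j(n)\le0$ or some $S_\Gamma(\tau_\Gamma+n)<S_\Gamma(\tau_\Gamma)$. Thus
$$\hat A_n=A\ \text{ for }n\ge R,\qquad S_\Gamma(n)\ge x_\Gamma\ \text{ for }n\ge\tau_\Gamma+R. \tag{6}$$

**Lemma 5.**

(a) $P(R>n)\le C\theta^n$ uniformly in $x$. With $x=x_{A,\cdot}$, the rule $\delta(c)$ satisfies $T\le V+R$.

(b) $\|V(x)-V(x')\|_{L^2}\le C(1+\|x-x'\|_\infty)$.

(c) For bounded $c$, $E[V(L+c+\xi);F]\le CsP(F)+o(1)$, uniformly over events $F$.

*Proof.* (a) The tail bound follows from (5) and the strong Markov property. By (6), condition (3) holds at time $V+R$ for a $B$ attaining the minimum in $V$.

(b) For $h\ge0$, the difference $\tau_\Gamma(y+h)-\tau_\Gamma(y)$ is stochastically at most $\tau_\Gamma(h)$. Apply (5) and the Lipschitz property of $\Phi$.

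(c) Some acceptable $B$ has $t_\Gamma\le s$ for all its threats. By (5) and $Ee^{\xi/2}=2$, we get $P(V(L+c+\xi)>n)\le Ce^{Cs}\theta^n$. So $E(V(L+c+\xi)-C's)^+\to0$ for large $C'$. ∎

The next inequality is the key to the converse, and it is non-asymptotic. Changing measure according to the decision follows [1]. Treating errors as penalties in a stopping problem follows [3]. The exponential level is suggested by running-maximum solutions of optimal stopping problems, as in [7].

**Lemma 6.** Let $(T,D)$ be any procedure, and let $G\in\mathcal F_T$ be an event on which $D$ is acceptable for $A$. Put
$$\pi_\Gamma=P_{A\triangle\Gamma}\big(G,\ \Gamma\in\mathcal G(A,D)\big),\qquad K_\Gamma=E\tau_\Gamma(\xi)<\infty.$$
Then for every $x$,
$$ET\ge E[V(x+\xi);G]-\sum_\Gamma K_\Gamma e^{x_\Gamma}\pi_\Gamma. \tag{7}$$
Under (H2), $K_\Gamma=1/(\mu_\Gamma\zeta_\Gamma)$.

*Proof.* Since $\tau_\Gamma(u)=0$ for $u\le0$, every real $y$ satisfies
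$$E\tau_\Gamma(y+\xi)=\int_y^\infty e^{y-u}E\tau_\Gamma(u)\,du\le K_\Gamma e^y, \tag{8}$$
with equality when $y\le0$. On $G$ we may take $B=D$ in the minimum defining $V$, so
$$V(x+\xi)\le T+\sum_{\Gamma\in\mathcal G(A,D)}\big(\tau_\Gamma(x_\Gamma+\xi)-T\big)^+.$$
Each summand is at most the time that the walk restarted at $T$ needs to gain $x_\Gamma-S_\Gamma(T)+\xi$. By (8), its conditional mean given $\mathcal F_T$ is at most $K_\Gamma e^{x_\Gamma-S_\Gamma(T)}$. Integrating over $G$ and using (1) at time $T$ gives (7).

The equality case of (8) gives $E[\tau_\Gamma(y+\xi)-\tau_\Gamma(y)]=K_\Gamma Ee^{-\chi_\Gamma(y)}$. As $y\to\infty$, the left side tends to $1/\mu_\Gamma$ by (2) and dominated convergence. The right side tends to $K_\Gamma\zeta_\Gamma$. ∎

**Lemma 7.** For bounded $c$, the rule $\delta(c)$ satisfies
$$\frac{P_{A'}(\text{type-$i$ error})}{\alpha_i}\le\sum_{A:\ \Gamma=A\triangle A'\in\mathcal G_i(A)}e^{-c_{A,\Gamma}}\eta_{A,\Gamma}+o(1),$$
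where
$$\eta_{A,\Gamma}=E_A\big[e^{x_{A,\Gamma}-S_\Gamma(T)};\ \hat A_T=A,\ S_\Gamma(T)\ge x_{A,\Gamma}\big]\le1.$$

*Proof.* Suppose that $\hat A_T=A$ and that $D$ makes a type-$i$ error under $A'$. By (P) and (3), some $\Gamma\in\mathcal G_i(A)$ contained in $A\triangle A'$ has $S_\Gamma(T)\ge x_{A,\Gamma}$. By (1), the pair $(A,\Gamma)$ contributes at most
$$E_A\big[e^{-S_{A\triangle A'}(T)};\ \hat A_T=A,\ S_\Gamma(T)\ge x_{A,\Gamma}\big].$$
If $\Gamma=A\triangle A'$, this equals $\alpha_ie^{-c_{A,\Gamma}}\eta_{A,\Gamma}$.

Otherwise choose $j\in(A\triangle A')\setminus\Gamma$. All $S_l(T)$ are nonnegative when $\hat A_T=A$. So the contribution is at most
$$C\alpha_i\,E_A\Big[1\wedge\sup_{n\ge\tau_\Gamma}e^{-S_j(n)}\Big].$$
This is $o(\alpha_i)$, since $\tau_\Gamma\to\infty$ and $S_j(n)\to\infty$ almost surely. ∎

## 4. Proof of Theorem 3

**The rules of [1] have the form $\delta(c)$.** Let $A=\hat A_n$, and rank LLRs by increasing absolute value.

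In Problem M, take a common threshold $b$. For $B=A$, condition (3) says that ranks $1,\dots,k$ sum to at least $b$. This is the Sum-Intersection condition. For $|A\triangle B|=m$, condition (3) implies that ranks $m+1,\dots,k$ already sum to at least $b$, so no other $B$ stops earlier.

In Problem F, take threshold $b$ for type 1 and $a$ for type 2. Rank positive and nonpositive LLRs separately, counting missing ranks as infinite. Put $m_1=|B\setminus A|$ and $m_2=|A\setminus B|$. Condition (3) implies that

- the positive LLRs of ranks $m_2+1,\dots,m_2+k_1-m_1$ sum to at least $b$, and
- the nonpositive LLRs of ranks $m_1+1,\dots,m_1+k_2-m_2$ sum to at least $a$ in absolute value.

The converse holds when $B$ flips the lowest-ranked streams. Subtracting $\min(m_1,m_2)$ from both $m_1$ and $m_2$ only adds terms to these sums. The cases with $m_1m_2=0$ are the stopping conditions of the Leap rule.

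The thresholds of [1] correspond to $c=\log\binom Jk$ in Problem M and $c=\log\big(2^{k_i}\binom J{k_i}\big)$ for type $i$ in Problem F. These rules are valid by [1, Theorems 3.1 and 4.1].

**Upper bound.** Lemma 5(a,b) gives $E_AT\le E_AV(L)+C$. For any valid procedure, apply Lemma 6 with $x=L$ and $G=\{D\text{ is acceptable for }A\}$. Property (P) gives $\pi_\Gamma\le e^{-L_\Gamma}$, and $sP(G^c)\le C\varepsilon$. By Lemma 5(c) and $V(L+\xi)\ge V(L)$,
$$E_AV(L)-C(1+\varepsilon)\le N_A\le E_AT\le E_AV(L)+C. \tag{9}$$

**Lower bound.** Only Problem F needs proof. By symmetry assume $\alpha\ge\beta$, so that $\varepsilon=\alpha\log(1/\beta)$. All threats for $A=\emptyset$ have type 2. The strong law and (9) therefore give $E_\emptyset T\ge\log(1/\beta)/C$ for small levels.

There are at most $(2^{k_1}-1)\binom J{k_1}$ nonempty sets of size at most $k_1$. By Lemma 7, the type-1 error of the Leap rule is at most $(1-2^{-k_1}+o(1))\alpha$.

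Compare the LLR increments of stream 1 in disjoint consecutive pairs, discarding ties. By von Neumann's argument, this gives independent fair coin tosses under every $P_A$, each at bounded expected cost. Choose $m$ with $q=2^{-m}\in(2^{-k_1-2}\alpha,\,2^{-k_1-1}\alpha]$. Toss until the first tail or until $m$ heads have appeared. After $m$ heads, stop and decide $[J]$. Otherwise run the Leap rule on fresh data.

The decision $[J]$ has no false negatives, so this procedure is valid for small levels. Hence $N_\emptyset\le C+(1-q)E_\emptyset T$, which gives $E_\emptyset T-N_\emptyset\ge\varepsilon/C-C$. ∎

## 5. Only one threat is near its boundary

Assume (H2), let $c$ be bounded, and put $x=L+c$. To prove an $o(1)$ statement, we may pass to a subsequence on which every
$$d_\Gamma=\lim\,(t_\Gamma-s)/\sqrt s\in[-\infty,\infty]$$
exists. Then $\Phi(d)=0$, so $\Phi(d+U)$ is finite.

The finite coordinates of $d+U$ are almost surely distinct, since for $\Gamma\ne\Gamma'$ some $Z_j$ occurs in only one of $U_\Gamma,U_{\Gamma'}$. Let $\Gamma^\infty$ be the index attaining $\Phi(d+U)$. Since $(\tilde\tau-s)/\sqrt s\to d+U$, we have $P(\Gamma^*=\Gamma^\infty)\to1$.

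**Lemma 8.** Let $m=\lfloor s-s^{2/3}\rfloor$. There is an $\mathcal F_m$-measurable threat $\Gamma^\circ$, not depending on $c$, with $P(\Gamma^\circ=\Gamma)=p_\Gamma+o(1)$. With probability tending to 1,
$$V=\tau_{\Gamma^\circ}>m,\qquad x_{\Gamma^\circ}-S_{\Gamma^\circ}(m)\ge\sqrt s,\qquad R<s^{1/4}<\min_{\Gamma\ne\Gamma^\circ}|\tau_\Gamma-V|. \tag{10}$$

*Proof.* The walk $Y_\Gamma(n)=n-S_\Gamma(n)/\mu_\Gamma$ is centered. Tightness of the overshoot gives
$$\tau_\Gamma=t_\Gamma+Y_\Gamma(\tau_\Gamma)+O_P(1).$$
The strong law gives $\tau_\Gamma/t_\Gamma\to1$. By Kolmogorov's inequality, $\tau_\Gamma=t_\Gamma+O_P(\sqrt{t_\Gamma})$. So if $d_\Gamma$ is infinite, $(\tau_\Gamma-s)/\sqrt s\to d_\Gamma$ in probability.

If $d_\Gamma$ is finite, then $\tau_\Gamma-m=o_P(s)$, and Kolmogorov's inequality gives
$$(\tau_\Gamma-s)/\sqrt s=d_\Gamma+Y_\Gamma(m)/\sqrt s+o_P(1).$$
In this case also $x_\Gamma-S_\Gamma(m)=\mu_\Gamma s^{2/3}(1+o_P(1))$.

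Let $\Gamma^\circ$ be an index attaining $\Phi(d+Y(m)/\sqrt s)$. By the central limit theorem, $Y(m)/\sqrt s\Rightarrow U$ jointly. The finite coordinates of $d+U$ have no ties, and the index attaining $\Phi$ is determined by the order of the coordinates. Hence $\Gamma^\circ\Rightarrow\Gamma^\infty$, and the statements about passage times in (10) follow. The bound on $R$ follows from Lemma 5(a). ∎

We will use the following **restart argument**. On (10), the passage of $S_{\Gamma^\circ}$ is that of the walk restarted at time $m$, over the level $y=x_{\Gamma^\circ}-S_{\Gamma^\circ}(m)\ge\sqrt s$. Given $\mathcal F_m$, both $\Gamma^\circ$ and $y$ are fixed, so limits such as (2) apply. For quantities bounded in $L^2$, the complement of (10) contributes $o(1)$ to expectations.

**Lemma 9.** For bounded $c$:

(a) $EV(L+c)=EV(L)+\sum_\Gamma p_\Gamma c_\Gamma/\mu_\Gamma+o(1)$.

(b) The rule $\delta(c)$ satisfies $ET\le EV(L+c)+o(1)$.

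(c) The rule $\delta(c)$ satisfies $\eta_{A,\Gamma}\le p_\Gamma\zeta_\Gamma+o(1)$.

*Proof.* (a) Apply Lemma 8 with offsets $c$ and $0$. With probability tending to 1,
$$V(L+c)-V(L)=\tau_{\Gamma^\circ}(L_{\Gamma^\circ}+c_{\Gamma^\circ})-\tau_{\Gamma^\circ}(L_{\Gamma^\circ}).$$
These differences are bounded in $L^2$, as in Lemma 5(b). By the restart argument and (2), the mean is $E[c_{\Gamma^\circ}/\mu_{\Gamma^\circ}]+o(1)$.

(b) On (10), relation (6) gives $\hat A_V=A$, and $S_\Gamma(V)\ge x_\Gamma$ whenever $\tau_\Gamma\le V$. Thus $T\le V$ on (10). On the complement use $T\le V+R$.

(c) If $\hat A_T=A$, then (3) forces $T\ge V$. If (10) also holds, then $T=V$.

Suppose that $\Gamma\ne\Gamma^\circ$ and $S_\Gamma(V)\ge x_\Gamma$. Then $V>\tau_\Gamma+s^{1/4}$ on (10), so
$$S_\Gamma(V)-x_\Gamma\ge\inf_{n>s^{1/4}}\big(S_\Gamma(\tau_\Gamma+n)-S_\Gamma(\tau_\Gamma)\big)\to\infty$$
in probability. This case contributes $o(1)$. If $\Gamma=\Gamma^\circ$, then $S_\Gamma(V)-x_\Gamma$ is the overshoot, and the restart argument gives at most $p_\Gamma\zeta_\Gamma+o(1)$. ∎

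## 6. Proofs of Theorems 1(a) and 2

Put $Q_A=E_AV(L)+\sum_\Gamma(p_\Gamma/\mu_\Gamma)\log(p_\Gamma\zeta_\Gamma)$. Work along a sequence with $\varepsilon\to0$ and $p\to\bar p$.

**Achievability.** Let $w\in\mathcal W$ have all $r_A(w)$ finite, and let $h>0$. Take $c=\log(\bar p\zeta/w)+h$ where $\bar p>0$, and fixed values elsewhere. By Lemma 7, Lemma 9(c) and (4), every type-$i$ error probability is at most $(e^{-h}+o(1))\alpha_i$. So $\delta(c)$ is eventually valid.

Lemma 9(a,b) gives $E_AT\le Q_A+r_A(w)+Ch+o(1)$. Letting $h\to0$ slowly enough, we obtain valid rules with
$$\limsup\,(E_AT-Q_A)\le r_A(w)\qquad\text{for all }A. \tag{11}$$

**Converse.** Take any valid procedures. Define
$$G_A=\{\hat A_T=A,\ D\text{ is acceptable for }A\},\qquad w_{A,\Gamma}=e^{L_{A,\Gamma}}P_{A\triangle\Gamma}\big(G_A,\ \Gamma\in\mathcal G(A,D)\big).$$
The events $G_A$ are disjoint, so (P) and validity give $w\in\mathcal W$. By compactness, pass to a subsequence with $w\to\bar w\in\mathcal W$.

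We claim that $P_A(G_A^c)=o(1/s)$. The complement is covered by three events.

1. *$D$ is not acceptable.* This has probability at most $C\varepsilon/s$.
2. *$T>\sqrt s$ and $\hat A_T\ne A$.* By (5), this has probability at most $C\theta^{\sqrt s}$.
3. *$T\le\sqrt s$ and $D$ is acceptable.* Then $D$ has a threat $\Gamma$ with $t_\Gamma\ge s$. For each such $\Gamma$, (1), (P) and validity give
$$P_A\big(\Gamma\in\mathcal G(A,D),\ S_\Gamma(T)\le L_\Gamma/2\big)\le e^{-L_\Gamma/2}\le e^{-\mu_\Gamma s/2}.$$
In the remaining case $\max_{n\le\sqrt s}S_\Gamma(n)>\mu_\Gamma s/2$. This has probability $O(s^{-3/2})$ by Kolmogorov's inequality.

This proves the claim.

Now fix $c$ and apply Lemma 6 with $G=G_A$ and $x=L+c$. By the claim and Lemma 5(c), dropping the restriction to $G_A$ in the first term costs $o(1)$. Apply Lemma 9(a) conditionally on $\xi$, with domination supplied by Lemma 5(b). We obtain
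$$\liminf\,\big(E_AT-E_AV(L)\big)\ge\sum_\Gamma\frac1{\mu_\Gamma}\Big(\bar p_\Gamma(c_\Gamma+1)-\frac{\bar w_{A,\Gamma}\,e^{c_\Gamma}}{\zeta_\Gamma}\Big).$$
The supremum of each bracket over $c_\Gamma\in\mathbb R$ is $\bar p_\Gamma\log(\bar p_\Gamma\zeta_\Gamma/\bar w_{A,\Gamma})$. This is read as $0$ if $\bar p_\Gamma=0$, and as $+\infty$ if $\bar p_\Gamma>0=\bar w_{A,\Gamma}$. Along the subsequence, therefore,
$$\liminf\,(E_AT-Q_A)\ge r_A(\bar w)\ge0\qquad\text{for all }A. \tag{12}$$

**Conclusion.** Fix $A$. Applying (12) to nearly optimal procedures along arbitrary subsequences gives $\liminf(N_A-Q_A)\ge0$.

For the reverse inequality, take $w_{A,\Gamma}=1-h$, and $w_{A',\Gamma}=2^{-J}h$ for all $A'\ne A$. This array lies in $\mathcal W$, and $r_A(w)\to0$ as $h\to0$. So (11) gives $N_A=Q_A+o(1)$, attained by rules $\delta(c)$.

Every sequence of levels has a subsequence on which $p$ converges, so Theorem 1(a) follows. Replacing $Q_A$ by $N_A$ in (11) and (12) proves Theorem 2. ∎

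## 7. Proof of Theorem 1(b,c)

Write $V=V(L)$. By (9) and Theorem 1(a), it suffices to prove that $EV=E\tilde\tau_*+O(1)$ under finite third moments, and that under (H3)
$$EV=E\Big[\tilde\tau_*+\frac{U_*^2-v_*}2-H_*+\frac{\rho_*}{\mu_*}\Big]+o(1). \tag{13}$$

We replace $V$ by an occupation time, which can be computed from fixed-time distributions. For $y\in\mathbb R^J$ write $y_\Gamma=\sum_{j\in\Gamma}y_j$, and put
$$\mathcal C=\{y:\Phi((L_\Gamma-y_\Gamma)_\Gamma)>0\},\qquad X=\#\{n\ge0:S(n)\in\mathcal C\}.$$
The walk lies in $\mathcal C$ before time $V$. By (6), it lies outside $\mathcal C$ from time $V+R$ on. Hence
$$0\le X-V\le R. \tag{14}$$

### Step 1: comparison with a quadratic Gaussian model

For $n\ge1$, define the Cornish–Fisher approximation
$$\tilde S_j(n)=n\mu_j-\sqrt n\,\sigma_jZ_j+\frac{\kappa_j}{6\sigma_j^2}(Z_j^2-1).$$
Put $\tilde X=1+\#\{n\ge1:\tilde S(n)\in\mathcal C\}$ and
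$$\Delta_{j,n}(z)=P\big(S_j(n)<n\mu_j+\sqrt n z\big)-P\big(\tilde S_j(n)<n\mu_j+\sqrt nz\big).$$
We claim that
$$|\Delta_{j,n}(z)|\le\frac C{\sqrt n\,(1+z^2)},\qquad\text{and under (H3)}\quad\sup_z|\Delta_{j,n}(z)|=o(n^{-1/2}). \tag{15}$$

Let $F_n$ be the distribution function of the standardized $S_j(n)$. Let $\mathcal N$ and $\varphi$ be the standard normal distribution function and density, and put $g=\kappa_j/(6\sigma_j^3\sqrt n)$. We use two classical results.

- The nonuniform Berry–Esseen inequality [8, Ch. V]: with a finite third moment, $|F_n(z)-\mathcal N(z)|\le Cn^{-1/2}(1+|z|)^{-3}$.
- Esseen's theorem [9, §XVI.4]: for a non-lattice law with a finite third moment, $F_n(z)=\mathcal N(z)-g(z^2-1)\varphi(z)+o(n^{-1/2})$ uniformly in $z$.

The standardized $\tilde S_j(n)$ has the law of $Z+g(Z^2-1)$, with $Z$ standard normal. We may assume $g\ne0$. Its distribution function has the same uniform expansion. Indeed, for $|z|\le\log(1/|g|)$, the equation $u+g(u^2-1)=z$ has one root $z-g(z^2-1)+o(g)$ and another of order $1/|g|$. Monotonicity handles larger $|z|$.

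For the nonuniform bound, the events $\{Z+g(Z^2-1)<z\}$ and $\{Z<z\}$ differ only if $|Z-z|\le|g|(1+Z^2)$. Either $|g|(1+Z^2)>(1+|z|)/2$, which has probability at most $Cg^2/(1+z^2)$, or
$$|Z-z|\le\min\{(1+|z|)/2,\ C|g|(1+z^2)\},$$
which has probability at most $C|g|(1+z^2)e^{-z^2/16}$. This proves (15).

Let $a_n=|P(S(n)\in\mathcal C)-P(\tilde S(n)\in\mathcal C)|$. Replace the independent coordinates of $S(n)$ by those of $\tilde S(n)$ one at a time. Write $y=n\mu+\sqrt n z$. By monotonicity of $\Phi$, once the other coordinates are fixed, the section of $\mathcal C$ is a half-line $\{z_j<z'\}$ with $z'\in[-\infty,\infty]$. Each replacement therefore costs at most $E|\Delta_{j,n}(z')|$. In particular, $a_n=o(n^{-1/2})$ under (H3), uniformly in the levels.

Next, $y\in\mathcal C$ if and only if $\Phi\big((t_\Gamma-n-\sqrt n z_\Gamma/\mu_\Gamma)_\Gamma\big)>0$. By the Lipschitz property, membership is equivalent to $n<s$ throughout the cube
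$$\|z\|_\infty<h_n:=(\min_j\mu_j)\,|n-s|/\sqrt n. \tag{16}$$
So either $|z'|\ge h_n$, or another coordinate has absolute value at least $h_n$. The latter has probability at most $C/(1+h_n^2)$ by Chebyshev's inequality. By (15),
$$a_n\le\frac{C\sqrt n}{n+(n-s)^2}.$$
These bounds sum to $O(1)$. Their sum over $|n-s|>K\sqrt s$ is at most $C/K+o(1)$. Under (H3), the remaining $O(K\sqrt s)$ terms $a_n$ sum to $o(1)$. Letting $K\to\infty$, we conclude that
$$EX-E\tilde X=O(1),\qquad\text{and under (H3)}\quad EX-E\tilde X=o(1). \tag{17}$$

### Step 2: computing $E\tilde X$

Choose an acceptable $B$ whose threats all have $t_\Gamma\le s$. Together with $\tilde\tau_\Gamma\ge-U_\Gamma^2/4$, this shows that $\tilde X$ and $|\Phi(\tilde\tau)|$ are at most $C(s+\|Z\|_\infty^2)$. At a cost of $o(1)$, we may therefore work on the event $\|Z\|_\infty\le\log s$.

Put $b_\Gamma=U_\Gamma^2/2-H_\Gamma$. The inequality $\tilde S_\Gamma(n)<L_\Gamma$ reads
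$$n-\sqrt n\,U_\Gamma+H_\Gamma<t_\Gamma.$$
If $s/2\le t_\Gamma\le2s$, solving this quadratic in $\sqrt n$ shows that it is equivalent to $n<\nu_\Gamma$, where
$$\nu_\Gamma=t_\Gamma+b_\Gamma+U_\Gamma\sqrt{t_\Gamma-H_\Gamma+U_\Gamma^2/4}=\tilde\tau_\Gamma+b_\Gamma+O(s^{-1/2}\log^3s).$$
For the other threats set $\nu_\Gamma=\tilde\tau_\Gamma+b_\Gamma$. When $|n-s|\le s/4$, the equivalence holds for them too: both inequalities are true if $t_\Gamma>2s$, and both are false if $t_\Gamma<s/2$.

Thus $\tilde S(n)\in\mathcal C$ is equivalent to $n<\Phi(\nu)$ when $|n-s|\le s/4$. When $|n-s|>s/4$, both statements are equivalent to $n<s$, by (16) and $\Phi(\nu)=s+o(s)$. Hence $\tilde X=\lceil\Phi(\nu)\rceil$.

Now $|\Phi(\nu)-\tilde\tau_*|\le\max_\Gamma|b_\Gamma|+o(1)$, so $E\tilde X=E\tilde\tau_*+O(1)$. With (14) and (17), **this proves part (c).**

Assume (H3) from now on, and take a subsequence as in Section 5. The gaps between $\tilde\tau_*$ and the other coordinates of $\tilde\tau$ tend to infinity. So $\Phi(\nu)-\tilde\tau_*-b_*\to0$ in probability, and also in mean by domination.

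For the rounding term, let $l$ be a nonzero integer. Then
$$Ee^{2\pi \mathrm{i}l\Phi(\nu)}=\sum_\Gamma e^{2\pi \mathrm{i}lt_\Gamma}E\big[1\{\Gamma^\infty=\Gamma\}\,e^{2\pi \mathrm{i}lb_\Gamma}\,e^{2\pi \mathrm{i}l\sqrt{t_\Gamma}U_\Gamma}\big]+o(1).$$
The first two factors in each expectation are fixed functions of $Z$, and $U_\Gamma$ is a nonzero linear form in $Z$. So the sum tends to 0 by the Riemann–Lebesgue lemma. Hence $\Phi(\nu)$ is asymptotically uniform modulo 1, and rounding up adds $1/2+o(1)$ in mean. By (17),
$$EX=E[\tilde\tau_*+b_*]+\tfrac12+o(1). \tag{18}$$

### Step 3: from $X$ back to $V$

Steps 1 and 2 also apply when $\Phi$ is a single coordinate. In that case (18) reads
$$\sum_{n\ge0}P(S_\Gamma(n)<y)=\frac y{\mu_\Gamma}+\frac{v_\Gamma+1}2+o(1).$$
Subtracting (2) gives
$$E\,\#\{n\ge\tau_\Gamma(y):S_\Gamma(n)<y\}\to\frac{v_\Gamma+1}2-\frac{\rho_\Gamma}{\mu_\Gamma}. \tag{19}$$

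On (10), consider the times $V\le n\le V+R$. Every threat with $\tau_\Gamma<V$ stays at or above its level. Every threat with $\tau_\Gamma>V$ stays below its level. Some acceptable $B$ has all its passage times at most $V$, and none has all of them less than $V$. So at these times $S(n)\in\mathcal C$ exactly when $S_{\Gamma^\circ}(n)<L_{\Gamma^\circ}$. At later times both statements fail. Therefore, on (10),
$$X-V=\#\{n\ge\tau_{\Gamma^\circ}:S_{\Gamma^\circ}(n)<L_{\Gamma^\circ}\}.$$
Both sides are at most $R$. The restart argument and (19) give
$$E(X-V)=E\Big[\frac{v_*+1}2-\frac{\rho_*}{\mu_*}\Big]+o(1).$$
Subtracting this from (18) proves (13), and hence part (b). ∎

## 8. Proof of Corollary 4

For $B=A$, the threats are all the $k$-sets, and their smallest drift is $I_A$. An acceptable $B$ with $|A\triangle B|=m\ge1$ has a threat whose drift is at most the sum of the $\mu_j$ of ranks $m+1,\dots,k$. This is strictly less than $I_A$. Hence, outside an event of probability $O(e^{-L/C})$,
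$$\Phi(\tilde\tau)=\max_{\Gamma\in\mathcal M(A)}\tilde\tau_\Gamma=\frac L{I_A}+\frac{\sqrt L}{I_A^{3/2}}\max_{\Gamma\in\mathcal M(A)}W_\Gamma.$$
So $p\to\bar p$, and (a) follows from Theorem 1(b).

We have $\bar p_{A,\Gamma}>0$ exactly when $\Gamma\in\mathcal M(A)$. Indeed, such a $\Gamma$ is the maximizer whenever $Z_j>0$ on $\Gamma$ and $Z_j<0$ off $\Gamma$.

By Theorem 2, zero excess for all $A$ is attainable exactly when some $w\in\mathcal W$ equals 1 on all these pairs. By (4), this is the stated injectivity. If the $\mu_j$ do not depend on $A$, neither does $\mathcal M(A)$, and injectivity means $|\mathcal M(A)|=1$. This proves (b).

In (c), $\bar p$ is uniform on the $k$-sets. By (4), the $2^J\binom Jk$ corresponding weights sum to at most $2^J$. Jensen's inequality gives
$$\max_Ar_A(w)\ge2^{-J}\sum_Ar_A(w)\ge\frac{\log\binom Jk}{kI}.$$
Equality holds when these weights all equal $1/\binom Jk$ and the others are 0. Theorem 2 completes the proof. ∎
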